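\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}

\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mb}{\mathbb}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Gorenstein varieties as quantum homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic zero, we show that an affine scheme which is a quantum homogeneous space must be Gorenstein and equidimensional. Conversely, every equidimensional Gorenstein affine scheme with trivial canonical module is a quantum homogeneous space, and these are exactly the schemes for which one can arrange that all relative Hopf modules be free. In particular, all complete intersections are quantum homogeneous spaces. For hypersurfaces the Hopf algebra can be taken pointed, and we prove the conjecture of Brown and Tabiri on decomposable plane curves.
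\end{abstract}

\maketitle

\section*{Introduction}

A \emph{quantum homogeneous space} is a right coideal subalgebra $B$ of a Hopf algebra $H$ such that $H$ is faithfully flat over $B$. The basic theory goes back to Takeuchi (\cite{Ta2}), and the model is the coordinate ring of an affine homogeneous space of an algebraic group. Such varieties are smooth and highly symmetric. If $B$ is commutative but $H$ is not, then singularities can occur: the cusp is a quantum homogeneous space (\cite{GZ,Kr}), and Kr\"ahmer and Tabiri showed in \cite{KT} that so is the nodal cubic. They asked which affine varieties are quantum homogeneous spaces.

Brown and Tabiri (\cite{BT}) attached a pointed Hopf algebra $A(g,f)$ to each plane curve of the form $g(x)=f(y)$, and conjectured that it always contains the coordinate ring of the curve as a quantum homogeneous space. They proved this when each of $g$ and $f$ has degree at most five or is a power of the variable. To the best of our knowledge this is the strongest existence result available, so that the question has remained open even for plane curves. On the side of obstructions, duality theorems for quantum homogeneous spaces have been proved under various extra hypotheses on $H$ or on the inclusion $B\subseteq H$ (\cite{Sk,Kr,LW,BG}).

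Here we prove, with no hypothesis on $H$, that a finitely generated commutative quantum homogeneous space is Gorenstein and equidimensional. Our main result is that the converse holds as soon as the canonical module is trivial. This covers all plane curves, and indeed all complete intersections, in any dimension and with arbitrary singularities. It answers the question of \cite{KT} completely for cones and for varieties with trivial Picard group, and Zariski-locally for all varieties. The one case we do not decide is that of Gorenstein varieties with non-trivial canonical module.

The strategy has a parallel in Chirv\u asitu's work \cite{Ch} on free Hopf algebras. There, structural statements about a universal Hopf algebra generated by matrix coalgebras are reduced to the absence of unexpected small subcoalgebras, and these are ruled out by exhibiting terms of the comultiplication which cannot cancel. We work with a universal Hopf algebra coacting on $B$. For us a subcomodule is small if its coefficients lie in a fixed Hopf subalgebra containing the coradical, and everything reduces to showing that $k$ is the only non-zero small subcomodule of $B$. In \cite{Ch} the non-cancelling terms are read off from a monomial basis. We have no such basis, and find them in an explicit representation instead.

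Section~\ref{se:1} carries out the reduction just described and collects some background. In Section~\ref{se:2} we state the main theorem, draw its consequences, and prove it. Section~\ref{se:3} treats hypersurfaces by means of pointed Hopf algebras, and contains the proof of the Brown--Tabiri conjecture. In Section~\ref{se:4} we comment on the hypothesis on the canonical module.

\section{Preliminaries}\label{se:1}

The base field $k$ is algebraically closed of characteristic zero. An \emph{affine algebra} is a non-zero finitely generated commutative $k$-algebra, not necessarily reduced. Our reference for Hopf algebras is \cite{Mo}. We write $\Delta,\ve,S$ for the structure maps and $\rho$ for coactions, and use Sweedler's notation. Comodules are right comodules.

In the definition of a quantum homogeneous space we require only that $\Delta(B)\subseteq B\otimes H$ and that $H$ be faithfully flat as a left $B$-module. The Hopf algebras we construct have bijective antipode and are free over $B$ on both sides, so the results are also valid for the stricter definitions in use.

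For an $H$-comodule algebra $B$, let $\mc M_B^H$ (resp.\ ${}_B\mc M^H$) be the category of relative Hopf modules, i.e.\ of $H$-comodules with a colinear right (resp.\ left) action of $B$. If $K\subseteq H$ is a subcoalgebra and $M$ an $H$-comodule, put
\[
M_K=\rho^{-1}(M\otimes K).
\]
This is the largest subcomodule of $M$ with coefficients in $K$. If $K$ contains the coradical, then $M_K$ contains the socle of $M$, so $M_K\ne0$ whenever $M\neq 0$.

The following lemma is a variant of the freeness arguments of Radford (\cite{Rad}) and Masuoka (\cite{Mas}).

\begin{lemma}\label{le:free}
Let $K\subseteq H$ be Hopf algebras with bijective antipodes, such that $K$ contains the coradical of $H$. Let $B$ be an $H$-comodule algebra with $B_K=k$, and let $\chi:B\to k$ be an algebra map. Then $(\chi\otimes\id)\rho$ embeds $B$ in $H$ as a right coideal subalgebra, and all objects of $\mc M_B^H$ and ${}_B\mc M^H$ are free over $B$. In particular, $H$ is free over $B$ on both sides.
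\end{lemma}

\begin{proof}
The map $(\chi\otimes\id)\rho$ is a colinear algebra map. Its kernel $J$ is a subcomodule with $J_K=J\cap k=0$, so $J=0$.

Let $0\ne M\in\mc M_B^H$ and $U=M_K$. The map $m\otimes h\mapsto m_{(0)}\otimes m_{(1)}h$ is an automorphism of $U\otimes H$ with inverse $m\otimes h\mapsto m_{(0)}\otimes S(m_{(1)})h$, and both maps preserve $U\otimes K$. The coaction on $U\otimes B$ is $\id\otimes\rho$ followed by this automorphism on the first and third factors. Hence
\[
(U\otimes B)_K=U\otimes B_K=U\otimes 1.
\]
The kernel of the colinear map $U\otimes B\to M$ meets $U\otimes 1$ trivially, so it is zero. Thus every non-zero object of $\mc M_B^H$ has a non-zero subobject which is free over $B$.

By Zorn's lemma, there is a maximal $B$-linearly independent subset of $M$ whose $B$-span $M'$ is a subobject. If $M/M'$ were non-zero, we could enlarge this subset by lifting a basis of a non-zero free subobject of $M/M'$. So $M$ is free.

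For ${}_B\mc M^H$, use instead $m\otimes h\mapsto m_{(0)}\otimes hm_{(1)}$, whose inverse is $m\otimes h\mapsto m_{(0)}\otimes hS^{-1}(m_{(1)})$.
\end{proof}

The Hopf algebras to which we apply this are filtered versions of Manin's universal ones (\cite{Man}). Fix the following data:
\begin{itemize}
\item a Hopf algebra $K$ with bijective antipode, finitely generated as an algebra;
\item an affine algebra $B$, and a finite-dimensional subspace $V\ni 1$ generating it;
\item a flag $0=V_0\subset\dots\subset V_l=V$, and a $K$-comodule structure on each $V_i/V_{i-1}$.
\end{itemize}
A triple $(R,\varphi,\sigma)$ is \emph{admissible} if $R$ is an algebra, $\varphi:K\to R$ and $\sigma:B\to B\otimes R$ are algebra maps, $\sigma(V_i)\subseteq V_i\otimes R$ for all $i$, and $\sigma$ induces $(\id\otimes\varphi)\rho$ on each $V_i/V_{i-1}$.

\begin{proposition}\label{pr:criterion}
Suppose there is an admissible triple $(R,\varphi,\sigma)$ such that $\varphi$ is injective and
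\begin{equation}\label{eq:small}
\sigma^{-1}(B\otimes\varphi(K))=k.
\end{equation}
Then $B$ is a right coideal subalgebra of a finitely generated Hopf algebra $H\supseteq K$ with bijective antipode, whose coradical lies in $K$, and for which the conclusions of Lemma~\ref{le:free} hold.
\end{proposition}

\begin{proof}
Choose a basis $(v_a)$ of $V$ adapted to the flag. Let $(t_{ab})$ be the block upper triangular matrix whose diagonal blocks are the coefficient matrices of the $K$-comodules $V_i/V_{i-1}$, and whose entries above these blocks are indeterminates. Adjoin the indeterminates freely to $K$, and impose the relations which say that $v_b\mapsto\sum_a v_a\otimes t_{ab}$ extends to an algebra map on $B$. We obtain an initial admissible triple $(H,\iota,\rho)$. Since it maps to $(R,\varphi,\sigma)$, the map $\iota$ is injective, and we regard it as an inclusion.

The triples $(H\otimes H,\Delta_K,(\rho\otimes\id)\rho)$ and $(k,\ve_K,\id)$ are admissible, so they induce algebra maps $\Delta:H\to H\otimes H$ and $\ve:H\to k$. These extend the structure maps of $K$, and satisfy $\Delta(t_{ab})=\sum_c t_{ac}\otimes t_{cb}$ and $\ve(t_{ab})=\delta_{ab}$. Thus $H$ is a bialgebra and $B$ is an $H$-comodule algebra.

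Give weight $0$ to the elements of $K$ and weight $j-i$ to the entries of the block $(i,j)$. The spans of the products of weight $\le s$, for $s\ge0$, form an exhaustive coalgebra filtration of $H$ starting with $K$. So $K$ contains the coradical (\cite[Lemma 5.3.4]{Mo}). A linear map from a coalgebra to an algebra is convolution-invertible if its restriction to the coradical is (\cite{Ta1}, \cite[Lemma 5.2.10]{Mo}). Applying this to the identity maps of $H$ and $H^{\rm cop}$, we find that $H$ has a bijective antipode.

Finally, the map $H\to R$ and \eqref{eq:small} give $B_K=k$. Since an affine algebra has a character, Lemma~\ref{le:free} applies.
\end{proof}

Our main choice of $K$ is the following. For $n\ge0$, let $K_n$ be the algebra generated by $\gamma^{\pm1}$ and $u_{ij}$, $1\le i,j\le n$, with relations
\begin{equation}\label{eq:K}
\sum_l u_{li}u_{lj}=\delta_{ij}\gamma,\qquad \sum_l u_{il}\gamma^{-1}u_{jl}=\delta_{ij}.
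\end{equation}
These say that the matrices $(u_{ij})$ and $(\gamma^{-1}u_{ji})$ are mutually inverse. One checks on the relations that $K_n$ is a Hopf algebra in which $\gamma$ is grouplike, $\Delta(u_{ij})=\sum_l u_{il}\otimes u_{lj}$, and $S(u_{ij})=\gamma^{-1}u_{ji}$. As $S^2(h)=\gamma^{-1}h\gamma$, the antipode is bijective. Hopf algebras of this kind are studied in \cite{RV,WW}.

Put $I=\{0,1,\dots,n,\infty\}$, with degrees $|0|=0$, $|i|=1$ for $1\le i\le n$, and $|\infty|=2$. Let $\Lambda$ be the commutative graded algebra with basis $(\ol w_a)_{a\in I}$, where $\ol w_a$ has degree $|a|$, $\ol w_0=1$, and $\ol w_i\ol w_j=\delta_{ij}\ol w_\infty$ for $1\le i,j\le n$. It is a $K_n$-comodule algebra via
\[
\ol w_i\mapsto\sum_j\ol w_j\otimes u_{ji},\qquad \ol w_\infty\mapsto\ol w_\infty\otimes\gamma.
\]

We also need some commutative algebra (see \cite[Chapter 3]{BH}). Let the affine algebra $B$ be a quotient of a polynomial ring $Q$ in $r$ variables, and put
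\begin{equation}\label{eq:D}
D^j=\Ext^j_Q(B,Q).
\end{equation}
Then $\dim D^j\le r-j$. For a maximal ideal $\mf p$ of $B$, the least $j$ with $D^j_{\mf p}\ne0$ is $r-\dim B_{\mf p}$, and $B_{\mf p}$ is Cohen--Macaulay if and only if there is no other such $j$. If $B$ is Cohen--Macaulay and equidimensional of dimension $d$, its \emph{canonical module} is $\omega_B=D^{r-d}$. In that case, for every Noether normalization $P\subseteq B$, the $P$-module $B$ is projective and $\omega_B\cong\Hom_P(B,P)$. Moreover $\End_B(\omega_B)=B$, and $B$ is Gorenstein if and only if $\omega_B$ is locally free of rank one.

Lastly, we use Ojanguren's theorem (\cite{Oj}; see also \cite{Rag}): over a field of characteristic $\ne2$, a finitely generated projective module over a polynomial ring, equipped with a unimodular symmetric bilinear form which is isotropic at the origin, is extended from the field. Over our $k$ the isotropy is automatic in rank $\ge2$, and the rank one case is trivial. So every such module over $k[x_1,\dots,x_d]$ has an orthonormal basis.

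\section{Main results}\label{se:2}

\begin{theorem}\label{th:main}
Let $B$ be an affine algebra.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $B$ is a quantum homogeneous space, then it is Gorenstein and equidimensional.
\item $B$ is a quantum homogeneous space in a Hopf algebra $H$ for which all objects of $\mc M_B^H$ are free over $B$ if and only if $B$ is Gorenstein and equidimensional, and $\omega_B\cong B$. In that case $H$ can be chosen finitely generated, with bijective antipode, and free over $B$ on both sides.
\end{enumerate}
\end{theorem}

We postpone the proof in order to list what follows from it.

\begin{corollary}\label{co:main}
Let $B$ be an affine algebra.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If $B$ is the quotient of a polynomial ring by a regular sequence, then it is a quantum homogeneous space.
\item Suppose that $B$ is connected graded, or has trivial Picard group. Then $B$ is a quantum homogeneous space if and only if it is Gorenstein and equidimensional.
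\item $B$ is Gorenstein if and only if $\Spec B$ is covered by affine open subsets whose coordinate rings are quantum homogeneous spaces.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), the Koszul complex shows that only one of the modules \eqref{eq:D} is non-zero, and that it is isomorphic to $B$. In (b), an invertible $\omega_B$ is trivial; in the graded case this is because it is a graded projective module. For (c), a Gorenstein scheme is covered by equidimensional affine open subsets on which the canonical module is trivial, and being Gorenstein is a local property.
\end{proof}

\begin{example}
The monomial curve attached to a numerical semigroup is a quantum homogeneous space if and only if the semigroup is symmetric, since by a theorem of Kunz (\cite{Ku}) this is the condition for it to be Gorenstein. For instance, $k[t^3,t^4]$ is a quantum homogeneous space, whereas $k[t^3,t^4,t^5]$ is not one in any Hopf algebra.
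\end{example}

We begin with the necessary conditions. The point is that the modules \eqref{eq:D} are relative Hopf modules, even though $H$ need not coact on $Q$.

\begin{proposition}\label{pr:necessary}
If the affine algebra $B$ is a quantum homogeneous space in $H$, then $B$ is Gorenstein and equidimensional, and $\omega_B$ underlies an object of $\mc M_B^H$.
\end{proposition}

\begin{proof}
Let $\mf n=B\cap\ker\ve$. For $M\in\mc M_B^H$ there is a natural isomorphism
\[
M\otimes_BH\to(M/M\mf n)\otimes H,\qquad m\otimes h\mapsto\ol{m_{(0)}}\otimes m_{(1)}h,
\]
with inverse $\ol m\otimes h\mapsto m_{(0)}\otimes S(m_{(1)})h$ (\cite{Ta2}). By faithful flatness, the functor $M\mapsto M/M\mf n$ is exact on $\mc M_B^H$ and kills no non-zero object. A finitely generated $M$ is a quotient in $\mc M_B^H$ of some $U\otimes B$, with $U$ a finite-dimensional comodule, so exactness gives ${\rm Tor}^B_1(M,B/\mf n)=0$. We have shown:
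\begin{equation}\label{eq:local}
\text{if $0\neq M\in\mc M_B^H$ is finitely generated, then $M_{\mf n}$ is free and non-zero.}
\end{equation}

Next we make some general remarks. For a finite-dimensional comodule $U$, the antipode makes $U^*$ into a comodule, in such a way that a linear map $Y\to Z\otimes U^*$ is colinear if and only if the corresponding map $Y\otimes U\to Z$ is. This does not require $S$ to be bijective. Let $A$ be an affine $H$-comodule algebra. Every finitely generated $M\in\mc M_A^H$ has a resolution $U_\bullet\otimes A$ in $\mc M_A^H$ with all $U_i$ finite-dimensional. By the property of duals just recalled,
\[
\Hom_A(U_\bullet\otimes A,A)=A\otimes U_\bullet^*
\]
is a complex in ${}_A\mc M^H$, and morphisms of such resolutions induce morphisms of such complexes. Given a morphism $M'\to M$ of finitely generated objects and a resolution of $M$, there is a resolution of $M'$ mapping to it: cover the pullback $M'\times_M(U_0\otimes A)$ by some $U'_0\otimes A$, and repeat with the kernels. All of this also holds in the graded setting.

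Choose a finite-dimensional subcomodule $V\ni1$ which generates $B$, of dimension $r+1$ say, and take for $A$ the Rees algebra $\bigoplus_{s\ge0}V^sz^s\subseteq B[z]$. It is a graded comodule algebra in which $z$ is coinvariant, and $A/(z-1)=B$. The powers of $\mf m=A_{>0}$ are subcomodules. Choosing compatible resolutions of the $A/\mf m^s$ inductively, we make the local cohomology modules
\[
L^i=\varinjlim_s\Ext^i_A(A/\mf m^s,A)
\]
into graded objects of ${}_A\mc M^H$. Let $\tilde Q$ be the symmetric algebra of $V$. By graded local duality (\cite[Theorem 3.6.19]{BH}), the components of $L^i$ are finite-dimensional, and its graded dual $(L^i)^\vee$ is $\Ext_{\tilde Q}^{r+1-i}(A,\tilde Q)$ up to a shift. The pairing $(L^i)^\vee\otimes A\otimes L^i\to k$ is colinear, so $(L^i)^\vee\in\mc M_A^H$. Reduction modulo $z-1$ is exact on graded modules, and takes objects of $\mc M_A^H$ to objects of $\mc M_B^H$. Hence the modules $D^j$ of \eqref{eq:D}, for $Q=\tilde Q/(z-1)$, are finitely generated objects of $\mc M_B^H$.

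Put $c=r-\dim B_{\mf n}$. For $j<c$ we have $D^j_{\mf n}=0$. For $j>c$, the module $D^j_{\mf n}$ has dimension less than $\dim B_{\mf n}$, so it cannot be free and non-zero. By \eqref{eq:local}, $D^j=0$ for all $j\ne c$. Therefore $B$ is Cohen--Macaulay and equidimensional, and $\omega_B=D^c\in\mc M_B^H$.

Resolve $\omega_B$ by $U_\bullet\otimes B$. Then $\Hom_B(\omega_B,B)$ is a subcomodule of $B\otimes U_0^*$, and the evaluation $\Hom_B(\omega_B,B)\otimes U_0\to B$ is colinear. Its image is the trace ideal $J$ of $\omega_B$, so $B/J\in\mc M_B^H$. By \eqref{eq:local}, $(\omega_B)_{\mf n}$ is free and non-zero, whence $(B/J)_{\mf n}=0$. By \eqref{eq:local} again, $J=B$. Thus $B_{\mf p}$ is a direct summand of $(\omega_B)_{\mf p}$ for every maximal ideal $\mf p$. The latter module is indecomposable, since its endomorphism ring $B_{\mf p}$ is local. So it is free of rank one, and $B$ is Gorenstein.
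\end{proof}

For the converse we regard $B$ as a family of Frobenius algebras over an affine space, and compare it with the constant family with fiber $\Lambda$. Let $P=k[x_1,\dots,x_d]$, and write $P_{\le D}$ for the polynomials of degree $\le D$. For the rest of this section, the indices $a,b,c$ range over $I$, and $i,j,l$ over $\{1,\dots,n\}$.

A \emph{framed algebra} is a commutative $P$-algebra $C$ with a $P$-basis $(w_a)_{a\in I}$ such that $w_0=1$ and
\[
\lambda(w_iw_j)=\delta_{ij},
\]
where $\lambda:C\to P$ denotes the coefficient of $w_\infty$. The submodules $F_sC=\bigoplus_{|a|\le s}Pw_a$ form an algebra filtration, and $\gr C=P\otimes\Lambda$. Note that $P\otimes\Lambda$ is itself framed.

\begin{lemma}\label{le:frame}
Let $B\ne k$ be a Gorenstein affine algebra, equidimensional of dimension $d$, with $\omega_B\cong B$. Then $B$ is a framed algebra over some Noether normalization $P$, for some $n\geq 0$.
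\end{lemma}

\begin{proof}
For any Noether normalization $P$, a generator $\lambda$ of the $B$-module $\Hom_P(B,P)$ defines a unimodular symmetric form $(v,v')\mapsto\lambda(vv')$ on $B$. We first arrange that $\lambda(1)=0$.

If $d\ge1$, choose $m>1+\deg\lambda(1)$ and let $P'=k[x_1^m,x_2,\dots,x_d]$. The coefficient of $x_1^{m-1}$ is a map $\lambda':P\to P'$ which generates $\Hom_{P'}(P,P')$. So $\lambda'\lambda$ generates $\Hom_{P'}(B,P')$, and it kills $1$. Replace $P$ by $P'$.

If $d=0$, the hyperplane $\ker\lambda\neq0$ contains no non-zero ideal, so it is not one of the finitely many maximal ideals of $B$. As $k$ is infinite, it contains a unit $v$. Replace $\lambda$ by $\lambda(v\,\cdot)$.

Since $P\cdot1$ is a direct summand of $B$, there is $w_\infty\in B$ with $\lambda(w_\infty)=1$. The Gram matrix of $1,w_\infty$ has determinant $-1$, so their span splits off orthogonally. By Ojanguren's theorem its complement has an orthonormal basis $w_1,\dots,w_n$.
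\end{proof}

The next lemma provides a filtered map between any two framed algebras of the same rank, once matrix coefficients are allowed. For semisimple algebras over a field, related facts are familiar from the theory of quantum automorphism groups (see \cite{Mr}). Let $N=k^I$, with standard basis $(\nu_a)$, and let $E=\End_k(N)$. We view elements of $C\otimes E$ as matrices over $C$.

\begin{lemma}\label{le:transport}
Let $C'$ and $C$ be framed algebras with bases $(w'_a)_{a\in I}$ and $(w_a)_{a\in I}$. There exist a $P$-algebra map $\alpha:C'\to C\otimes E$ and an algebra map $\pi:K_n\to P\otimes E$ with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\alpha(w'_i)\equiv\sum_jw_j\pi(u_{ji})$ modulo $F_0C\otimes E$, and $\alpha(w'_\infty)\equiv w_\infty\pi(\gamma)$ modulo $F_1C\otimes E$.
\item $\pi(K_n)$ is finite-dimensional over $k$, and preserves $P\otimes\nu_0$.
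\item If $v\in C'$ and $\alpha(v)_{a0}=0$ for all $a\ne0$, then $v\in P$. In particular, $\alpha$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the commutative algebra $M=C'\otimes_PC$ the tensor product filtration, so that $\gr M=P\otimes\Lambda\otimes\Lambda$. The functional $\tau=\lambda\otimes\lambda:M\to P$ vanishes on $F_3M$. Hence its value on a product whose factors have degrees adding up to $4$ can be computed in $\gr M$. Write
\[
y_i=w'_i\otimes1,\quad y=w'_\infty\otimes1,\quad z_i=1\otimes w_i,\quad z=1\otimes w_\infty,\quad q=\sum_iy_iz_i.
\]
Let $\mu\in k$ satisfy $\mu^2-n\mu+1=0$. Then $\mu\ne0$, and $\mu\ne-1$ because $n+2\ne0$. Define
\begin{align*}
e_0&=1,& e_i&=y_i-z_i,& e_\infty&=y-\mu q+\mu^2z+\textstyle\sum_j\xi_jy_j,\\
e'_0&=1,& e'_i&=y_i+\mu z_i,& e'_\infty&=y+q+z+\textstyle\sum_j\xi'_jy_j.
\end{align*}
We claim that $\xi_j,\xi'_j\in P$ can be chosen so that
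\begin{equation}\label{eq:orth}
\tau(e'_a\,v\,e_b)=0\quad\text{for all $a,b\in I$ and all }v\in\{1,y_1,\dots,y_n,z_1,\dots,z_n\}.
\end{equation}
This is automatic when the degrees of the three factors add up to at most $3$. In $\gr M$ we have
\begin{gather*}
e'_\infty e_\infty=(\mu^2-n\mu+1)yz=0,\qquad y_ie'_\infty=z_ie'_\infty=yz_i+y_iz,\\
z_ie_\infty=yz_i-\mu y_iz,\qquad y_ie_\infty=-\mu(yz_i-\mu y_iz),\\
(yz_i+y_iz)e_j=0,\qquad e'_j(yz_i-\mu y_iz)=0.
\end{gather*}
So \eqref{eq:orth} also holds when the degrees add up to $4$, for any choice of $\xi_j,\xi'_j$. The same formulas show that the remaining expressions are
\[
\tau(e'_\infty y_ie_\infty)=\eta_i+\xi_i+\mu^2\xi'_i,\qquad
\tau(e'_\infty z_ie_\infty)=\eta'_i+\xi_i-\mu\xi'_i,
\]
where $\eta_i,\eta'_i\in P$ do not depend on the unknowns. Since $\mu^2+\mu\ne0$, we can make them vanish. This proves the claim.

The symbols of the $e_a$ form a basis of $\gr M$ over $\gr C$, since they agree with the basis $\ol w_a\otimes1$ modulo the nilpotent ideal of $\gr C$ spanned by the elements of positive degree. Hence the $e_a$ form a basis of $M$ over $C$, and $F_sM=\bigoplus_ae_aF_{s-|a|}C$. Define the $P$-algebra map $\alpha$ by
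\begin{equation}\label{eq:alpha}
(v\otimes1)e_b=\sum_ae_a\,(1\otimes\alpha(v)_{ab}),\qquad v\in C'.
\end{equation}
If $\alpha(v)_{a0}=0$ for all $a\ne0$, then $v\otimes1\in1\otimes C$, so $v\in P$. This is (iii).

Consider the matrices $G=(\tau(e'_aze_b))$ and $G'=(\tau(e'_aye_b))$. Their entries vanish for $|a|+|b|<2$. In the positions $(0,\infty)$, $(i,j)$, $(\infty,0)$, the entries of $G$ are $1,\delta_{ij},1$, and those of $G'$ are $\mu^2,-\mu\delta_{ij},1$. So both matrices are invertible over $P$. Multiplying \eqref{eq:alpha} by $e'_c$, applying $\tau$ and using \eqref{eq:orth}, we get
\[
\tau\bigl(e'_c(v\otimes1)e_b\bigr)=\sum_aG_{ca}\,\lambda(\alpha(v)_{ab}).
\]
For $v=w'_i$ the left side vanishes. Thus $\alpha(w'_i)\in F_1C\otimes E$, and we can write $\alpha(w'_i)\equiv\sum_jw_jU_{ji}$ modulo $F_0C\otimes E$, with $U_{ji}\in P\otimes E$. For $v=w'_\infty$ we find that $\Gamma=(\lambda\otimes\id)\alpha(w'_\infty)$ equals $G^{-1}G'$, so it is invertible.

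Applying $(\lambda\otimes\id)\alpha$ to the congruence $w'_iw'_j\equiv\delta_{ij}w'_\infty$ modulo $F_1C'$ gives $\sum_lU_{li}U_{lj}=\delta_{ij}\Gamma$. In other words, $(\Gamma^{-1}U_{ji})$ is a left inverse of $(U_{ij})$. These are square matrices over the commutative ring $P$, so it is a right inverse as well. The relations \eqref{eq:K} therefore hold, and $\pi(u_{ij})=U_{ij}$, $\pi(\gamma)=\Gamma$ define an algebra map satisfying (i).

It remains to prove (ii). The entry $\alpha(w'_c)_{ab}$ lies in $F_{|c|+|b|-|a|}C$. Its symbol in that degree is given by the analogue of \eqref{eq:alpha} in $\gr M$, where the symbols of the $e_a$ have constant coefficients, so it has constant coefficients too. Hence the $(a,b)$ entries of $U_{ij}$ and $\Gamma$ vanish if $|a|>|b|$, and lie in $k$ if $|a|=|b|$. For large $D$, these matrices thus belong to the finite-dimensional subalgebra
\[
\mc T=\{X\in P\otimes E\ :\ \deg X_{ab}\le D(|b|-|a|)\text{ for all }a,b\},
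\]
where $\deg 0=-\infty$. So does $\Gamma^{-1}$, which is a polynomial in $\Gamma$. Hence $\pi(K_n)\subseteq\mc T$, and $\mc T$ preserves $P\otimes\nu_0$.
\end{proof}

We can now carry the translations of the constant family $P\otimes\Lambda$ over to $B$. The result is not yet admissible, because the matrices $\pi(u_{ij})$ depend on $x$. We remove this dependence by the standard device which trivializes the tensor product of a module with a free module over a Hopf algebra.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (a) and the ``only if'' in (b) follow from Proposition~\ref{pr:necessary}. For the rest we may assume that $B\ne k$, and then, by Lemma~\ref{le:frame}, that $B$ is framed over $P$ with basis $(w_a)$. Put $K=K_n$ and $\ol B=P\otimes\Lambda$. We will verify the hypothesis of Proposition~\ref{pr:criterion}.

Lemma~\ref{le:transport} provides maps
\[
\alpha_1:B\to\ol B\otimes E,\qquad \alpha_2:\ol B\to B\otimes E,
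\]
together with $\pi_1,\pi_2:K\to P\otimes E$. Let $k[t]=k[t_1,\dots,t_d]$, and let $\kappa:\ol B\to\ol B\otimes k[t]\otimes K$ be the algebra map given by $f(x)\mapsto f(x+t)$ on $P$ and by the coaction of $K$ on $\Lambda$. It is injective, and hence so is $\psi=(\alpha_2\otimes\id)\kappa$.

Put
\[
L=N\otimes K\otimes N,\qquad R=k[t]\otimes\End_k(L),
\]
and let $\varphi:K\to R$ be the injective map given by left multiplication on the middle factor. In the same way we regard $E\otimes K\otimes E$ as a subalgebra of $\End_k(L)$. Then
\[
\theta=(\psi\otimes\id_E)\alpha_1
\]
is an algebra map $B\to B\otimes R$, in which $\alpha_2$ contributes the first copy of $E$ and $\alpha_1$ the last. We have $\theta(f)=f(x+t)$ for $f\in P$. By Lemma~\ref{le:transport}(i),
\[
\theta(w_i)\equiv\sum_jw_j\Pi(u_{ji})\ \bmod F_0B\otimes R,\qquad
\theta(w_\infty)\equiv w_\infty\Pi(\gamma)\ \bmod F_1B\otimes R.
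\]
Here
\[
\Pi(h)=\pi_2(h_{(1)})\otimes h_{(2)}\otimes\pi_1^t(h_{(3)})\in P\otimes R,
\]
and $\pi_1^t$ denotes $\pi_1$ followed by the substitution of $x+t$ for $x$.

Define $(P\otimes k[t])$-linear operators on $P\otimes k[t]\otimes L$ by
\begin{align*}
\Omega(\nu\otimes h\otimes\nu')&=\pi_2(h_{(1)})\nu\otimes h_{(2)}\otimes\pi_1^t(h_{(3)})\nu',\\
\Omega'(\nu\otimes h\otimes\nu')&=\pi_2(S^{-1}h_{(1)})\nu\otimes h_{(2)}\otimes\pi_1^t(Sh_{(3)})\nu'.
\end{align*}
The antipode identities give $\Omega'=\Omega^{-1}$, and the multiplicativity of $\Delta$ gives $\Omega\varphi(h)=\Pi(h)\Omega$. By Lemma~\ref{le:transport}(ii), the polynomials in $x$ and $t$ which occur in these formulas have degrees bounded independently of $h$. Therefore $\Omega$ and $\Omega^{-1}$ belong to $P\otimes R\subseteq B\otimes R$, and
\[
\sigma(v)=\Omega^{-1}\theta(v)\Omega
\]
defines an algebra map $B\to B\otimes R$. Conjugation by $\Omega$ fixes $B\otimes k[t]$ pointwise and preserves each $F_sB\otimes R$. So $\sigma(f)=f(x+t)$ for $f\in P$, and for some $D\ge1$ we have
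\begin{align*}
\sigma(w_i)&\in\sum_jw_j\otimes\varphi(u_{ji})+P_{\le D}\otimes R,\\
\sigma(w_\infty)&\in w_\infty\otimes\varphi(\gamma)+\Bigl(P_{\le D}+\sum_jP_{\le D}w_j\Bigr)\otimes R.
\end{align*}

The subspace
\[
V=P_{\le2D}\oplus\bigoplus_iP_{\le D}w_i\oplus kw_\infty
\]
generates $B$, and $\sigma(V)\subseteq V\otimes R$. It is a direct sum of blocks $f\cdot{\rm span}\{w_a:|a|=s\}$, with $f$ a monomial. List the blocks by increasing $s$ and, for each $s$, by increasing $\deg f$. Their partial sums form a flag in $V$. Give the subquotient corresponding to $(s,f)$ the $K$-comodule structure of the degree $s$ part of $\Lambda$. Since $f(x+t)-f(x)$ has smaller degree in $x$ than $f$, the formulas above say that $(R,\varphi,\sigma)$ is admissible.

We are left with \eqref{eq:small}. Suppose that $\sigma(v)\in B\otimes\varphi(K)$. The algebra $B\otimes R$ acts on $B\otimes k[t]\otimes L$, and $\sigma(v)$ preserves the subspace
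\[
B\otimes k[t]\otimes N\otimes K\otimes\nu_0.
\]
So do $\Omega^{\pm1}$, by Lemma~\ref{le:transport}(ii), and hence so does $\theta(v)$. This means that $\psi(\alpha_1(v)_{a0})=0$ for all $a\ne0$. As $\psi$ is injective, Lemma~\ref{le:transport}(iii) gives $v\in P$. But then $\sigma(v)=v(x+t)$, which is independent of $t$ only if $v\in k$.
\end{proof}

\section{Hypersurfaces and pointed Hopf algebras}\label{se:3}

The Hopf algebras of \cite{KT,BT} are pointed. For hypersurfaces we can achieve this as well, by replacing Lemma~\ref{le:transport} with a determinantal representation. Such representations were used to construct modules over generalized Clifford algebras in \cite{VdB}, and a recursion similar to the one below appears in \cite{Pl}.

\begin{lemma}\label{le:det}
Let $\zeta\in k$ be a primitive $n$-th root of unity and ${\bf a}={\rm diag}(1,\zeta,\dots,\zeta^{n-1})$. Let $Q$ be a commutative $k$-algebra, and $F,G$ monic polynomials of degree $n$ over $Q$. There is ${\bf p}=(p_{ij})\in M_n(Q)$, with $p_{i+1,i}=1$ and $p_{ij}=0$ for $i>j+1$, such that
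\[
F(Z{\bf a}+{\bf p})=G(Z)\cdot1\quad\text{in }M_n(Q[Z]).
\]
\end{lemma}

\begin{proof}
By the Cayley--Hamilton theorem, it is enough to arrange that
\[
\det(Y-Z{\bf a}-{\bf p})=F(Y)-G(Z).
\]
Put $\ell_i=Y-\zeta^{i-1}Z$. The determinant is a sum of products, indexed by the partitions of $\{1,\dots,n\}$ into intervals. A singleton $\{i\}$ contributes the factor $\ell_i-p_{ii}$, and a longer interval $[i,j]$ contributes $-p_{ij}$. So the component of degree $n$ in $Y,Z$ is $\prod_i\ell_i=Y^n-Z^n$, as required. For $1\le s\le n$, the component of degree $n-s$ is
\[
-\sum_{i=1}^{n-s+1}p_{i,i+s-1}\,m_i,\qquad\text{where }m_i=\prod_{l\notin[i,i+s-1]}\ell_l,
\]
plus terms involving only the $p_{ij}$ with $j-i<s-1$. Since $\ell_i$ divides $m_{i'}$ for $i'>i$ but does not divide $m_i$, the $m_i$ are linearly independent over $k$. They are therefore a basis of the binary forms of degree $n-s$, and we can solve for the $p_{i,i+s-1}$ by induction on $s$.
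\end{proof}

\begin{theorem}\label{th:hyper}
For every non-constant $f\in k[x_1,\dots,x_d,y]$, the algebra $B=k[x_1,\dots,x_d,y]/(f)$ is a quantum homogeneous space in a finitely generated pointed Hopf algebra. In particular, this holds for every plane curve.
\end{theorem}

\begin{proof}
After a linear change of variables and a rescaling, $f$ is monic in $y$, of degree $n$ say. If $n=1$ then $B$ is a polynomial ring, hence itself a pointed Hopf algebra, so let $n\ge2$. Apply Lemma~\ref{le:det} with $Q=P\otimes k[t]$, $F(Y)=f(x+t,Y)$ and $G(Z)=f(x,Z)$. For $R=k[t]\otimes M_n(k)$ we obtain an algebra map
\[
\sigma:B\to B\otimes R,\qquad x\mapsto x+t,\quad y\mapsto y{\bf a}+{\bf p}.
\]
Let $K$ be the group algebra of a cyclic group of order $n$, and let $\varphi$ send a generator to ${\bf a}$; it is injective. Take $V=P_{\le D}\oplus ky$ with $D$ large, and form a flag by listing the monomials in $x$ by degree, followed by $y$. Let $K$ coact on the last subquotient by the chosen generator, and trivially on the others. Then $(R,\varphi,\sigma)$ is admissible.

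Let $v=\sum_{i\le s}v_i(x)y^i$ with $s<n$ and $v_s\ne0$. By the shape of ${\bf p}$, only the top term of $v$ contributes to the $(s+1,1)$ entry of $\sigma(v)$, and this entry is $v_s(x+t)$. If $\sigma(v)\in B\otimes\varphi(K)$, then $\sigma(v)$ is diagonal and independent of $t$, so $s=0$ and $v\in k$. Proposition~\ref{pr:criterion} now yields a Hopf algebra whose coradical lies in $K$.
\end{proof}

We turn to the Hopf algebras of \cite{BT}. Let $g$ and $f$ be monic polynomials in one variable without constant term, of degrees $n,m\ge2$. The Hopf algebra $A(x,a,g)$ is generated by $x$ and an invertible grouplike element $a$, with $\Delta(x)=1\otimes x+x\otimes a$. Its relations are obtained by comparing the coefficients of the powers of a central variable $Z$ in
\begin{equation}\label{eq:BT}
g(Za+x)=g(Z)a^n+g(x).
\end{equation}
The Hopf algebra $A(g,f)$ is the quotient of $A(x,a,g)\otimes A(y,b,f)$ by the relations $g(x)=f(y)$ and $a^n=b^m$. The following statement was conjectured by Brown and Tabiri.

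\begin{theorem}\label{th:BT}
For all $g$ and $f$ as above, the natural map from $B=k[x,y]/(g(x)-f(y))$ to $A(g,f)$ is injective, and $A(g,f)$ is free on both sides over the right coideal subalgebra $B$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{le:det} with $Q=k[s]$, $F=g-s$ and $G=g$. We get $g(Z{\bf a}+{\bf p})=g(Z)+s$, and in particular $g({\bf p})=s$. Since ${\bf a}^n=1$, the relations \eqref{eq:BT} hold for $a\mapsto{\bf a}$, $x\mapsto{\bf p}$. Thus $Q^n$ is an $A(x,a,g)$-module on which $g(x)$ acts as $s$. Its first basis vector $e$ is fixed by $a$, and the vectors $x^ie$, $0\le i<n$, form a $Q$-basis. Construct an $A(y,b,f)$-module $Q^m$ with first basis vector $e'$ in the same way.

On $Q^n\otimes_QQ^m$ we have $g(x)=s=f(y)$ and $a^n=1=b^m$, so this is an $A(g,f)$-module. The algebra $B$ is free over $k[g(x)]$ on the monomials $x^iy^j$ with $i<n$ and $j<m$. Hence $v\mapsto v(e\otimes e')$ is injective on $B$, and $B$ embeds in $A(g,f)$.

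Let $K$ be the span of the group generated by $a$ and $b$. As $A(g,f)$ is generated by $K$ and the skew-primitive elements $x,y$, its coradical is $K$ and its antipode is bijective. Elements of $K$ act on $e\otimes e'$ by scalars, so $B\cap K=k$. The counit identity gives $B_K\subseteq B\cap K$, and we conclude by Lemma~\ref{le:free} with $\chi=\ve$.
\end{proof}

\section{What if the canonical module is not trivial?}\label{se:4}

The two parts of Theorem~\ref{th:main} cannot be merged by adding $\omega_B\cong B$ to the conclusion of (a). A classical homogeneous space already shows this.

\begin{example}
Let $X$ be the complement of a smooth conic in $\mb P^2$. It is affine and homogeneous under $SO_3$, so its coordinate ring is a quantum homogeneous space. Its Picard group has order two and is generated by $\mc O(1)$. Hence the canonical bundle $\mc O(-3)$ is not trivial.
\end{example}

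By Proposition~\ref{pr:necessary}, whenever $\omega_B\not\cong B$ there is a relative Hopf module which is not free, so no construction based on Lemma~\ref{le:free} can reach such an algebra. It does reach a line bundle over it. Indeed, if $B$ is Gorenstein and equidimensional, then so is the symmetric algebra ${\rm Sym}_B(\omega_B^{-1})$, and the canonical module of the latter is induced from $\omega_B\otimes_B\omega_B^{-1}\cong B$. By Theorem~\ref{th:main}, the total space of the canonical bundle of $\Spec B$ is therefore always a quantum homogeneous space. We do not know whether $\Spec B$ itself always is.

\begin{thebibliography}{Man}

\bibitem[BG]{BG}
Brown, K. A. and Gilmartin, P. - Quantum homogeneous spaces of connected Hopf algebras, {\it J. Algebra} {\bf 454} (2016), pp. 400 - 432

\bibitem[BT]{BT}
Brown, K. A. and Tabiri, A. A. - Plane curves which are quantum homogeneous spaces, {\it Algebr. Represent. Theory} {\bf 25} (2022)

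\bibitem[BH]{BH}
Bruns, W. and Herzog, J. - Cohen--Macaulay rings, revised edition, Cambridge University Press 1998

\bibitem[Ch]{Ch}
Chirv\u asitu, A. - Subcoalgebras and endomorphisms of free Hopf algebras, {\it J. Pure Appl. Algebra} {\bf 215} (2011)

\bibitem[GZ]{GZ}
Goodearl, K. R. and Zhang, J. J. - Noetherian Hopf algebra domains of Gelfand--Kirillov dimension two, {\it J. Algebra} {\bf 324} (2010), pp. 3131 - 3168

\bibitem[Kr]{Kr}
Kr\"ahmer, U. - On the Hochschild (co)homology of quantum homogeneous spaces, {\it Israel J. Math.} {\bf 189} (2012), pp. 237 - 266

\bibitem[KT]{KT}
Kr\"ahmer, U. and Tabiri, A. A. - The nodal cubic is a quantum homogeneous space, {\it Algebr. Represent. Theory} {\bf 20} (2017), pp. 655 - 658

\bibitem[Ku]{Ku}
Kunz, E. - The value-semigroup of a one-dimensional Gorenstein ring, {\it Proc. Amer. Math. Soc.} {\bf 25} (1970), pp. 748 - 751

\bibitem[Man]{Man}
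Manin, Yu. I. - Quantum groups and non-commutative geometry, Centre de Recherches Math\'ematiques, Montr\'eal 1988

\bibitem[Mas]{Mas}
Masuoka, A. - On Hopf algebras with cocommutative coradicals, {\it J. Algebra} {\bf 144} (1991), pp. 451 - 466

\bibitem[Mo]{Mo}
Montgomery, S. - Hopf algebras and their actions on rings, CBMS Regional Conference Series in Mathematics {\bf 82}, AMS 1993

\bibitem[Mr]{Mr}
Mrozinski, C. - Quantum automorphism groups and $SO(3)$-deformations, {\it J. Pure Appl. Algebra} {\bf 219} (2015), pp. 1 - 32

\bibitem[Oj]{Oj}
Ojanguren, M. - Formes quadratiques sur les alg\`ebres de polyn\^omes, {\it C. R. Acad. Sci. Paris S\'er. A} {\bf 287} (1978), pp. 695 - 698

\bibitem[Pl]{Pl}
Plestenjak, B. - Minimal determinantal representations of bivariate polynomials, {\it Linear Algebra Appl.} {\bf 532} (2017), pp. 550 - 569

\bibitem[Rad]{Rad}
Radford, D. E. - Pointed Hopf algebras are free over Hopf subalgebras, {\it J. Algebra} {\bf 45} (1977), pp. 266 - 273

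\bibitem[RV]{RV}
Raedschelders, T. and Van den Bergh, M. - The Manin Hopf algebra of a Koszul Artin--Schelter regular algebra is quasi-hereditary, {\it Adv. Math.} {\bf 305} (2017), pp. 601 - 660

\bibitem[Rag]{Rag}
Raghunathan, M. S. - Principal bundles on affine space, in {\it C. P. Ramanujam, a tribute}, Springer 1978, pp. 187 - 206

\bibitem[Sk]{Sk}
Skryabin, S. - Projectivity and freeness over comodule algebras, {\it Trans. Amer. Math. Soc.} {\bf 359} (2007), pp. 2597 - 2623

\bibitem[Ta1]{Ta1}
Takeuchi, M. - Free Hopf algebras generated by coalgebras, {\it J. Math. Soc. Japan} {\bf 23} (1971), pp. 561 - 582

\bibitem[Ta2]{Ta2}
Takeuchi, M. - Relative Hopf modules: equivalences and freeness criteria, {\it J. Algebra} {\bf 60} (1979), pp. 452 - 471

\bibitem[VdB]{VdB}
Van den Bergh, M. - Linearisations of binary and ternary forms, {\it J. Algebra} {\bf 109} (1987), pp. 172 - 183

\bibitem[WW]{WW}
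Walton, C. and Wang, X. - On quantum groups associated to non-Noetherian regular algebras of dimension 2, {\it Math. Z.} {\bf 284} (2016), pp. 543 - 574

\end{thebibliography}

\end{document}
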